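\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\tc}[1]{^{\langle #1\rangle}}
\newcommand{\ps}[1]{^{[#1]}}
\newcommand{\exend}{\hfill$\Diamond$}

\title{A Complete Ranking Template for Conjunctive Linear Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a family of ranking templates that is complete for conjunctive linear loop programs over the reals: such a program terminates if and only if its transition relation is contained in an instance of one of the templates. The program may be nondeterministic and may contain strict inequalities. The resulting ranking functions are decision trees with inductive inequalities at the inner nodes and ratios of two affine-linear functions at the leaves. They can be synthesized by constraint solving. We also determine how long a terminating loop can run. If it has $n$ variables and only non-strict inequalities, then its execution time is bounded by a tower of $n-1$ exponentials in a linear function of the input. For every $n$ there is a loop that attains this height.
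\end{abstract}

\section{Introduction}\label{sec:intro}

This work is about termination arguments for \emph{conjunctive linear loop programs}, also called single-path linear-constraint loops. Such a program is one loop over real variables whose guard and update are given by a conjunction of affine-linear inequalities. The update need not be deterministic. Figure~\ref{fig:intro} shows two terminating examples.

\begin{figure}[ht]
\[
\begin{aligned}
&a>b\;\land\; b>1\\
\land\;&a'=2a\\
\land\;&b'=3b
\end{aligned}
\qquad\qquad\qquad
\begin{aligned}
&b\ge 0\\
\land\;&a'\le a-1\;\land\; a'\le 2a\\
\land\;&b'\le 2b+a
\end{aligned}
\]
\caption{A loop without a multiphase ranking function, taken from \cite{LH15} (left), and a loop with exponential execution time (right).}
\label{fig:intro}
\end{figure}

Termination provers encounter these loops when they examine a single cycle of a larger program \cite{CPR06}. They then need a ranking function, which can be checked independently and reused for other cycles. Leike and Heizmann \cite{LH15} organized the search for ranking functions around \emph{ranking templates}, and their method finds a ranking function whenever the chosen template admits one. But they also showed that the left loop in Figure~\ref{fig:intro} has no multiphase ranking function. This leaves two basic questions. Which ranking functions suffice for \emph{all} terminating conjunctive loops? And how long can these loops run?

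For loops with non-strict inequalities, termination itself was recently shown to be decidable by Karimov, Ouaknine, and Worrell \cite{KOW26}. Their procedure looks for a finite witness of nontermination. The absence of a witness gives neither a ranking function nor a bound on the execution time.

We answer both questions, using the following templates.
\begin{itemize}
\item The \emph{ratio ranking template} describes a ranking function $f/g$, where $f$ and $g$ are affine-linear and $g$ outgrows $f$ (Section~\ref{ssec:ratio}).
\item The \emph{tree ranking template} repeatedly splits the state space along an inductive inequality and ranks each of the resulting pieces by a ratio (Section~\ref{ssec:tree}).
\end{itemize}

Our first result is that \emph{a conjunctive linear loop program terminates if and only if it has a tree ranking function} (Theorem~\ref{thm:complete}). Hence there is an algorithm that computes a ranking function for every terminating conjunctive loop with rational coefficients (Section~\ref{sec:synthesis}). To our knowledge, no class of ranking functions with this property was known.

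Our second result concerns execution time (Section~\ref{sec:time}). Let $\exp_0(u)=u$ and $\exp_{\ell+1}(u)=2^{\exp_\ell(u)}$. \emph{A terminating conjunctive loop with $n$ variables and non-strict inequalities stops within $\exp_{n-1}(O(N))$ steps on inputs of norm at most $N$, and for every $n$ some such loop can take $\exp_{n-1}(N)$ steps.} By contrast, the execution time is at most linear if the loop has a multiphase or lexicographic ranking function \cite{BG17}.

Both results come from one construction (Section~\ref{sec:rates}). For each growth rate $\lambda>0$ we collect the inequalities of the loop whose slack cannot grow like $\lambda^t$. Linear programming duality over a field of rational functions yields a combination of these inequalities with polynomial coefficients. The Taylor expansion of this combination at $\lambda$ gives finitely many affine-linear functions that link $\lambda$ to nearby rates. An induction over the real parameter $\lambda$ assembles these local arguments into a finite tree, and a quantitative version of the induction gives the time bound.

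\section{Preliminaries}\label{sec:prelim}

Inequalities between vectors are meant entrywise, and $\|\cdot\|$ is the maximum norm.

\subsection{Linear Loop Programs}

We write $x\in\R^n$ for the current state and $x'\in\R^n$ for the next state, where $n\ge1$.

\begin{definition}[Conjunctive Linear Loop Program]
A \emph{conjunctive linear loop program} is a relation $L\subseteq\R^n\times\R^n$ defined by a finite conjunction of inequalities $a^Tx+b^Tx'+c\rhd0$ with real coefficients and ${\rhd}\in\{\ge,>\}$. It is \emph{non-strict} iff only $\ge$ occurs.
\end{definition}

An \emph{execution} of a relation $R$ is a finite or infinite sequence $x_0,x_1,\dots$ in which all pairs $(x_t,x_{t+1})$ belong to $R$. Its \emph{length} is the number of these pairs. The relation \emph{terminates} iff it has no infinite execution. For a set $X$ of states, $R|_X$ denotes the restriction $R\cap(X\times X)$. The set $X$ is \emph{inductive} for $R$ iff $x\in X$ and $(x,x')\in R$ imply $x'\in X$.

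Following \cite{KOW26}, we call a sequence \emph{regular} iff it is a finite sum $x_t=\sum_i p_i(t)\lambda_i^t$ with real numbers $\lambda_i>0$ and vectors $p_i$ of real polynomials. A regular sequence of scalars is either identically zero or asymptotic to $c\,t^r\lambda^t$ for some $c\ne0$, $r\in\mathbb{N}$, and $\lambda>0$.

\subsection{Ranking Templates}

We recall the terminology of \cite{LH15}. A \emph{ranking function} for $R$ is a map $\rho$ from the states to an ordinal such that $\rho(x)>\rho(x')$ for all $(x,x')\in R$. A relation that has a ranking function terminates.

A \emph{template} is a formula in $x$, $x'$, real parameters, and symbols for affine-linear functions. Choosing values for the parameters and the function symbols yields a relation, called an \emph{instance}. A template is a \emph{ranking template} iff all of its instances terminate. It is a \emph{linear} ranking template if, in addition, every atom is a linear inequality with constant coefficients in the parameters and the terms $f(x)$ and $f(x')$.

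\subsection{Duality and Induction}

We need Stiemke's transposition theorem and linear programming duality \cite[Ch.~7]{Sch86}. Both follow from Fourier--Motzkin elimination, so they hold over every ordered field.

\begin{theorem}[Duality]\label{thm:duality}
Let $M$ be a matrix over an ordered field.
\begin{enumerate}
\item[(i)] Either $yM=0$ for some row vector $y$ whose entries are all positive, or there is a vector $\xi$ with $M\xi\ge0$ and $M\xi\ne0$.
\item[(ii)] If a linear form $c$ is bounded above on $\{\xi\mid M\xi\ge-\mathbf{1}\}$, then it attains its maximum $v$ on this set, and there is a row vector $w\ge0$ with $c+wM=0$ and $\sum_iw_i=v$.
\end{enumerate}
\end{theorem}

We also use a standard form of induction over the reals.

\begin{lemma}[Downward Induction]\label{lem:induction}
Let $X\subseteq(0,\infty)$ and assume the following.
\begin{enumerate}
\item[(i)] All sufficiently large numbers are in $X$.
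\item[(ii)] If $\lambda>0$ and all $\mu>\lambda$ are in $X$, then $\lambda\in X$.
\item[(iii)] If $\lambda\in X$, then all $\mu<\lambda$ sufficiently close to $\lambda$ are in $X$.
\end{enumerate}
Then $X=(0,\infty)$.
\end{lemma}
\begin{proof}
Otherwise let $\lambda$ be the supremum of $(0,\infty)\setminus X$. It is finite by (i) and belongs to $X$ by (ii). By (iii), it is not the least upper bound.
\end{proof}

\section{Ranking Templates with Ratios}\label{sec:templates}

\subsection{The Ratio Ranking Template}\label{ssec:ratio}

The ratio ranking template is meant for programs in which one quantity catches up with another, although both may grow.

\begin{definition}[Ratio Ranking Template]
The \emph{ratio ranking template} has a parameter $\lambda$, called the \emph{rate}, and affine-linear function symbols $f$ and $g$. It is the formula
\begin{align}
&\lambda>0\;\land\; g(x)>0\;\land\; f(x)\ge0\label{eq:ratio1}\\
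\land\;&g(x')\ge\lambda g(x)\label{eq:ratio2}\\
\land\;&f(x')\le\lambda f(x)-g(x).\label{eq:ratio3}
\end{align}
\end{definition}

For $\lambda=1$ and constant $g$, this says that $f$ is a linear ranking function \cite{PR04}.

\begin{example}
The left loop in Figure~\ref{fig:intro} is contained in the instance $f=a$, $g=b$, $\lambda=3$. Condition \eqref{eq:ratio3} reads $2a\le3a-b$ and follows from the guard.\exend
\end{example}

\begin{theorem}\label{thm:ratio}
Every instance of the ratio ranking template has a ranking function with codomain $\omega$.
\end{theorem}
\begin{proof}
The instance is empty unless $\lambda>0$. In that case let
\begin{equation}\label{eq:r}
r(x):=\begin{cases}1+\lambda f(x)/g(x)&\text{if }g(x)>0\text{ and }f(x)\ge0,\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $(x,x')$ be in the instance. Then $r(x)\ge1$ and $g(x')>0$. If $f(x')<0$, then $r(x')=0$. Otherwise \eqref{eq:ratio2} and \eqref{eq:ratio3} give
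\[
\frac{\lambda f(x')}{g(x')}\le\frac{f(x')}{g(x)}\le\frac{\lambda f(x)}{g(x)}-1.
\]
In both cases $r(x')\le r(x)-1$, so $\lfloor r\rfloor$ is a ranking function.
\end{proof}

\subsection{The Tree Ranking Template}\label{ssec:tree}

The tree ranking template is meant for programs that terminate for different reasons in different regions. The regions are separated by hyperplanes that are crossed in one direction only.

\begin{definition}[Tree Ranking Template]
The \emph{$0$-level tree ranking template} $\T_0$ is the ratio ranking template. To obtain $\T_{k+1}$, take two copies $\T^+$ and $\T^-$ of $\T_k$ with disjoint symbols, a new function symbol $h$, and a new parameter $\delta$. Let $H(x)$ abbreviate $h(x)>0\lor(h(x)\ge0\land\delta>0)$. Then $\T_{k+1}$ is the formula
\begin{align}
&\big(H(x)\rightarrow H(x')\land\T^+(x,x')\big)\label{eq:tree1}\\
\land\;&\big(\neg H(x')\rightarrow\T^-(x,x')\big).\label{eq:tree2}
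\end{align}
\end{definition}

The parameter $\delta$ only selects whether the half-space $H$ is open or closed. By \eqref{eq:tree1}, an execution never leaves $H$, and inside $H$ it is ranked by $\T^+$. By \eqref{eq:tree2}, it is ranked by $\T^-$ as long as it stays outside. Once the rates are fixed to positive constants, $\T_k$ has the syntactic form of a linear ranking template.

\begin{example}
Consider the program
\[
a\ge0\;\land\; b>0\;\land\; a'\le a-b\;\land\; b'=b+c\;\land\; c'=c.
\]
We split along $c\ge0$. Inside this half-space we take $f=a$ and $g=b$. Outside we take $f=b$ and $g=-c$. With both rates equal to $1$, this instance of $\T_1$ contains the program.\exend
\end{example}

\begin{theorem}\label{thm:tree}
Every instance of $\T_k$ has a ranking function with codomain $\omega\cdot2^k$. In particular, $\T_k$ is a ranking template.
\end{theorem}
\begin{proof}
The case $k=0$ is Theorem~\ref{thm:ratio}. Given ranking functions $\rho^+$ and $\rho^-$ with codomain $\omega\cdot2^k$ for the instances of $\T^+$ and $\T^-$, let $\rho(x):=\rho^+(x)$ if $H(x)$ holds, and $\rho(x):=\omega\cdot2^k+\rho^-(x)$ otherwise. A transition stays inside $H$, stays outside $H$, or enters $H$. In each case $\rho$ decreases.
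\end{proof}

We call these functions \emph{tree ranking functions}. They suffice for all conjunctive loops.

\begin{theorem}[Completeness]\label{thm:complete}
For a conjunctive linear loop program $L$, the following are equivalent.
\begin{enumerate}
\item[(a)] $L$ terminates.
\item[(b)] $L$ has no regular infinite execution.
\item[(c)] For some $k$, the relation $L$ is contained in an instance of $\T_k$.
\end{enumerate}
\end{theorem}

For non-strict loops with rational coefficients, the equivalence of (a) and (b) is due to \cite{KOW26}. Our proof does not use that result. It is given in Section~\ref{sec:completeness}.

\begin{remark}
Constant denominators would not suffice. Consider the left loop in Figure~\ref{fig:intro} and any instance of $\T_k$. Choose $b$ large and then $a$ much larger. For every non-constant function $f=\alpha a+\beta b+\gamma$ of the instance, $f(x)$ and $f(x')-f(x)=\alpha a+2\beta b$ then have the same nonzero sign. So $x$ and $x'$ belong to the same leaf, and no function that is nonnegative at $x$ decreases. But a constant $g$ at this leaf forces $\lambda\le1$, and hence $f(x')<f(x)$. Corollary~\ref{cor:semialgebraic} will show that splitting is needed as well.
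\end{remark}

\subsection{Composition of Instances}

We call a relation \emph{ranked} iff it is contained in an instance of some $\T_k$. The empty relation is ranked, and so is every subset of a ranked relation.

\begin{lemma}[Splitting]\label{lem:split}
Let $h$ be affine-linear and let $H$ be $\{h>0\}$ or $\{h\ge0\}$. If $H$ is inductive for $R$, and the restrictions of $R$ to $H$ and to its complement are ranked, then $R$ is ranked.
\end{lemma}
\begin{proof}
An instance of $\T_k$ is also an instance of $\T_{k+1}$: split along the constant function $1$. So both restrictions are contained in instances of the same $\T_k$. Since $H$ is inductive, $R$ satisfies \eqref{eq:tree1} and \eqref{eq:tree2} with these two instances.
\end{proof}

The next lemma carries the idea of the nested template of \cite{LH15} over to arbitrary rates.

\begin{lemma}[Chains]\label{lem:chain}
Let $\lambda,\theta>0$ and let $G,g_0,\dots,g_D$ be affine-linear. Assume that every $(x,x')\in R$ satisfies $G(x)>0$, $G(x')\ge\lambda G(x)$, and
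\[
g_0(x')\ge\lambda g_0(x)+G(x),\qquad g_i(x')\ge\lambda g_i(x)+\theta g_{i-1}(x)\quad(1\le i\le D).
\]
If $R|_{\{g_D>0\}}$ is ranked, then $R$ is ranked.
\end{lemma}
\begin{proof}
Let $R_i$ be the restriction of $R$ to $\{g_0>0,\dots,g_{i-1}>0\}$. Then $R_0=R$, and $R_{D+1}$ is ranked. Put $d_0:=G$ and $d_i:=\theta g_{i-1}$ for $i\ge1$. By induction on $i\le D$, every transition of $R_i$ satisfies
\[
d_i(x)>0,\qquad d_i(x')\ge\lambda d_i(x),\qquad g_i(x')\ge\lambda g_i(x)+d_i(x).
\]
Thus $\{g_i>0\}$ is inductive for $R_i$, and $R_i|_{\{g_i\le0\}}$ is contained in the ratio instance with $f=-g_i$, $g=d_i$, and rate $\lambda$. By Lemma~\ref{lem:split}, $R_i$ is ranked if $R_{i+1}$ is.
\end{proof}

\section{Growth Rates}\label{sec:rates}

We fix a conjunctive linear loop program $L$ and make it homogeneous by appending a coordinate with value $1$ to every state. Affine-linear functions thereby become linear forms on $\R^{n+1}$, which we identify with row vectors. Let $\tau$ be the form that returns the last coordinate. Then $L$ consists of the pairs $(x,x')$ with $\tau(x)=1$ that satisfy $m$ inequalities
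\[
s_j(x,x')\rhd_j0,\qquad\text{where}\quad s(x,x')=Ax+Bx'.
\]
We call the indices $j$ \emph{rows}, and $s_j$ the \emph{slack} of row $j$. Row $1$ is the strict inequality $\tau(x)>0$. Two non-strict rows express $\tau(x')=\tau(x)$. The other rows are the inequalities of $L$. For a sequence $(x_t)$ in $\R^{n+1}$ we write $s(t):=s(x_t,x_{t+1})$. Finally, let
\[
P(z):=A+zB,
\]
and let $P_j$ be the $j$-th row of this polynomial matrix.

\subsection{Slow Rows}

\begin{definition}[Slow Rows]
A sequence in $\R^{n+1}$ is \emph{admissible} iff it is regular and $s(t)\ge0$ for all large $t$. For $\lambda>0$, the set $I(\lambda)$ of \emph{slow rows} consists of all $j$ such that $s_j(t)=o(\lambda^t)$ for every admissible sequence.
\end{definition}

Admissible sequences may have zero slack in strict rows, and they need not satisfy $\tau(x_t)=1$. They are closed under addition.

The set $I(\lambda)$ increases with $\lambda$, so it changes only finitely often. A \emph{side} is one of the symbols $\lambda+$ with $\lambda\ge0$, or $\lambda-$ with $0<\lambda\le\infty$. A statement holds \emph{at the side} $\lambda+$ iff it holds on some nonempty interval $(\lambda,\mu)$, and at the side $\lambda-$ iff it holds on some nonempty interval $(\mu,\lambda)$. At every side $\sigma$ the set of slow rows is constant, and we denote it by $I(\sigma)$.

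\begin{lemma}[Regular Executions]\label{lem:regular}
If $I(0+)$ contains no strict row, then $L$ has a regular infinite execution.
\end{lemma}
\begin{proof}
For each strict row there is an admissible sequence whose slack in this row is not identically zero, and hence is eventually positive. The sum of these sequences eventually satisfies all $m$ inequalities. In particular, $\tau(x_t)$ is eventually a positive constant. Divide by this constant and drop a finite prefix.
\end{proof}

\begin{lemma}[Domination]\label{lem:domination}
Let $x_t=p(t)\lambda^t$, where $\lambda>0$ and $p$ is a vector of polynomials. If $s_i(t)$ is eventually nonnegative for every $i\in I(\lambda+)$, then $s_j(t)$ is identically zero for every $j\in I(\lambda)$.
\end{lemma}
\begin{proof}
Choose $\mu>\lambda$ with $I(\mu)=I(\lambda+)$. For every $i\notin I(\mu)$ there is an admissible sequence whose slack in row $i$ is not $o(\mu^t)$. This slack is eventually at least $c\mu^t$ for some $c>0$. Add all these sequences to $(x_t)$. The sum is admissible, because the slacks of $(x_t)$ are $o(\mu^t)$.

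Let $j\in I(\lambda)$. The slack of the sum in row $j$ is $o(\lambda^t)$, and it is eventually at least $s_j(t)\ge0$. Since $s_j(t)$ is a polynomial times $\lambda^t$, it must be zero.
\end{proof}

\subsection{Polynomial Multipliers}

\begin{definition}[Multiplier]
A \emph{multiplier} is a row vector $y\in\R[z]^m$ with $y(z)P(z)=0$. The \emph{support} of a vector in $\R[z]^m$ is the set of rows at which its entry is not the zero polynomial.
\end{definition}

\begin{lemma}[Existence of Multipliers]\label{lem:multiplier}
For every side $\sigma$ there is a multiplier $y$ with support $I(\sigma)$ whose nonzero entries are positive at $\sigma$. If $\sigma=\lambda+$ with $\lambda>0$, then $y$ can be chosen such that, in addition, $y_j(\lambda)>0$ for all $j\in I(\lambda)$.
\end{lemma}
\begin{proof}
Let $I:=I(\sigma)$. If $I$ is empty, take $y=0$. Otherwise let $P_I$ consist of the rows $P_i$ with $i\in I$, and order the field $\R(z)$ by the sign at $\sigma$.

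Suppose that $P_I\xi\ge0$ and $P_I\xi\ne0$ for some $\xi\in\R(z)^{n+1}$. For a real number $\mu$ close enough to $\sigma$, the vector $\xi(\mu)$ is defined, $P_I(\mu)\xi(\mu)$ is nonnegative and nonzero, and $I(\mu)=I(\mu+)=I$. The sequence $x_t=\xi(\mu)\mu^t$ has slack $P(\mu)\xi(\mu)\mu^t$, which contradicts Lemma~\ref{lem:domination}. So Theorem~\ref{thm:duality}(i) gives a positive vector in the left kernel of $P_I$. We multiply it by the square of a common denominator and extend it by zeros. This proves the first claim.

Now let $\sigma=\lambda+$ with $\lambda>0$, and fix $j\in I(\lambda)$. Let $\xi\in\R(z)^{n+1}$ satisfy $P_I\xi\ge-\mathbf{1}$. We claim that $P_j\xi$ has no pole at $\lambda$. Consider the sequence
\[
x_t:=\operatorname*{Res}_{z=\lambda}z^t\xi(z),\qquad\text{for which}\qquad s_i(t)=\operatorname*{Res}_{z=\lambda}z^tP_i(z)\xi(z).
\]
For $r\ge1$ the residue of $z^t(z-\lambda)^{-r}$ is $\binom{t}{r-1}\lambda^{t-r+1}$. Hence $x_t$ has the form $p(t)\lambda^t$. Let $i\in I$. If $P_i\xi$ has no pole at $\lambda$, then $s_i(t)=0$. If it has a pole, then its leading Laurent coefficient is positive, because $P_i\xi\ge-1$ at $\lambda+$. In this case $s_i(t)$ is eventually positive. Lemma~\ref{lem:domination} now shows that $s_j(t)$ is identically zero, which proves the claim.

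Consequently $P_j\xi\le1/(z-\lambda)$ whenever $P_I\xi\ge-\mathbf{1}$. By Theorem~\ref{thm:duality}(ii) the maximum $v$ of $P_j\xi$ is attained, so $v$ has no pole at $\lambda$. Moreover, $P_j+wP_I=0$ for some $w\ge0$ with $\sum_iw_i=v$. Since $0\le w_i\le v$, no $w_i$ has a pole at $\lambda$. Add $1$ to the entry $w_j$, and multiply the vector by a common denominator that is positive at $\lambda$. This gives a multiplier with support in $I$ whose entries are nonnegative at $\lambda+$, and whose $j$-th entry is positive at the point $\lambda$. Adding these multipliers for all $j\in I(\lambda)$ to the one from the first claim completes the proof.
\end{proof}

We call a vector with all the properties in Lemma~\ref{lem:multiplier} a \emph{multiplier for $\sigma$}.

\subsection{From Multipliers to Affine-Linear Functions}

For a set $I$ of rows, let $W(I)$ be the vector space of those linear forms $G$ that can be written as $G=q(z)P(z)$ for some $q\in\R[z]^m$ with support in $I$. We abbreviate $W(\lambda):=W(I(\lambda))$, and likewise for sides. If $q=\sum_rq^{(r)}z^r$, then comparing coefficients shows that every sequence satisfies
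\begin{equation}\label{eq:window}
G(x_t)=\sum_rq^{(r)}s(t+r).
\end{equation}
Thus the value of $G$ is determined by the slacks of the rows in $I$ during the next few steps.

Given real numbers $\lambda$ and $\mu$ and a polynomial $u$, we write
\[
u(z)=\sum_{i\ge0}u\tc{i}(z-\lambda)^i,\qquad u\ps{i}:=\sum_{r=0}^{i}u\tc{r}(\mu-\lambda)^r,\qquad u\tc{-1}:=u\ps{-1}:=0.
\]
In this notation, $\lambda$ is always the point of expansion and $\mu$ the point of evaluation. We apply it entrywise to vectors. For $i\ge\deg u$ we have $u\ps{i}=u(\mu)$, so a condition on all $u\ps{i}$ amounts to finitely many conditions.

\begin{remark}\label{rem:signs}
Let $u$ be positive at $\lambda+$ or at $\lambda-$, and let $r$ be its order of vanishing at $\lambda$. If $\mu$ lies on that side and is sufficiently close to $\lambda$, then $u\ps{i}=0$ for $i<r$ and $u\ps{i}>0$ for $i\ge r$. This is because the term of order $r$ is positive and dominates the later terms.
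\end{remark}

\begin{lemma}[Expansion]\label{lem:expansion}
Let $y\in\R[z]^m$ have support in $I$, let $G\in W(I)$, and let $\pi\in\R[z]$ satisfy $yP+\pi G=0$. Let $D\ge1$ exceed the degrees of $y$ and $\pi$. Put $\varphi(z):=y(z)B$ and $g_i:=\varphi\ps{i}$. Then $g_i\in W(I)$, and for all $x,x'\in\R^{n+1}$ and $i\ge0$,
\begin{align}
\varphi\tc{i}(x')&=\lambda\varphi\tc{i}(x)+\varphi\tc{i-1}(x)+y\tc{i}s(x,x')+\pi\tc{i}G(x),\label{eq:E0}\\
g_i(x')&=\lambda g_i(x)+(\mu-\lambda)g_{i-1}(x)+y\ps{i}s(x,x')+\pi\ps{i}G(x),\label{eq:E1}\\
g_D(x')&=\mu g_D(x)+y(\mu)s(x,x')+\pi(\mu)G(x).\label{eq:E2}
\end{align}
\end{lemma}
\begin{proof}
The assumption says $yA+z\varphi+\pi G=0$. Therefore
\[
\varphi(z)x'=z\varphi(z)x+y(z)s(x,x')+\pi(z)G(x).
\]
Comparing the coefficients of $(z-\lambda)^i$ gives \eqref{eq:E0}. Summing these equations with the weights $(\mu-\lambda)^i$ gives \eqref{eq:E1}. Equation \eqref{eq:E2} is the case $i=D$, because $g_D=g_{D-1}=\varphi(\mu)$.

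Write $G=qP$ with the support of $q$ in $I$. For every real $a$ we have $P(z)=P(a)+(z-a)B$, and hence
\[
(z-a)\varphi(a)=y(a)P(z)+\pi(a)G=\Big(y(a)-y(z)+\big(\pi(a)-\pi(z)\big)q(z)\Big)P(z).
\]
The vector in parentheses has support in $I$ and is divisible by $z-a$. Thus all values of $\varphi$ lie in $W(I)$. By interpolation, so do its coefficients, and hence all $g_i$.
\end{proof}

For a multiplier $y$ the lemma applies with $\pi=0$. More generally, if $y$ is a multiplier and $G=qP$, then the lemma applies to $y-\pi q$ for any polynomial $\pi$.

\section{Completeness of the Tree Ranking Template}\label{sec:completeness}

For a linear form $G$ and a rate $\lambda>0$, let
\[
L[G,\lambda]:=\{(x,x')\in L\mid G(x)>0\text{ and }G(x')\ge\lambda G(x)\}.
\]
We call $\lambda$ \emph{good} iff $L[G,\lambda]$ is ranked for every $G\in W(\lambda)$. Informally, a form that is built from slow rows should not be able to grow at rate $\lambda$ forever. The rate is good if a tree ranking function always proves this.

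\begin{lemma}[All Rates Are Good]\label{lem:good}
Every $\lambda>0$ is good.
\end{lemma}
\begin{proof}
We check the three conditions of Lemma~\ref{lem:induction}. Multiplying $G=qP$ by a positive constant does not change $L[G,\lambda]$. So we may always scale $q$ to be as small as we like. Recall also that $s(x,x')\ge0$ on $L$.

\medskip\noindent\emph{(i) Large rates.} Let $y$ be a multiplier for $\infty-$. For all large $\lambda$ we have $I(\lambda)=I(\infty-)$, and $y_j\tc{i}>0$ for all $j\in I(\lambda)$ and $0\le i\le\deg y_j$. Fix such a $\lambda$, and let $G=qP$ with the support of $q$ in $I(\lambda)$. Choose a natural number $r\ge\deg q$. Since $z=\lambda+(z-\lambda)$, the Taylor coefficients of $z^ry_j$ at $\lambda$ are positive up to its degree, for every $j\in I(\lambda)$. After scaling $q$, all Taylor coefficients of $z^ry-q$ are therefore nonnegative.

We apply Lemma~\ref{lem:expansion} to $z^ry-q$ with $\pi=1$. By \eqref{eq:E0}, the forms $G,\varphi\tc{0},\dots,\varphi\tc{D}$ satisfy the inequalities of Lemma~\ref{lem:chain} on $L[G,\lambda]$ with $\theta=1$. Since $\varphi\tc{D}=0$, the restriction to $\{\varphi\tc{D}>0\}$ is empty. Hence $L[G,\lambda]$ is ranked.

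\medskip\noindent\emph{(ii) Assume that all rates above $\lambda$ are good.} Let $y$ be a multiplier for $\lambda+$. By Remark~\ref{rem:signs}, there is a $\mu>\lambda$ such that for all $i\ge0$ we have $y\ps{i}\ge0$, and $y_j\ps{i}>0$ for $j\in I(\lambda)$. Let $G=qP$ with the support of $q$ in $I(\lambda)$. After scaling $q$, we have $(y-q)\ps{i}\ge0$ for all $i$.

We apply Lemma~\ref{lem:expansion} to $y-q$ with $\pi=1$ and $I=I(\lambda+)$. By \eqref{eq:E1}, the forms $G,g_0,\dots,g_D$ satisfy the inequalities of Lemma~\ref{lem:chain} on $L[G,\lambda]$ with $\theta=\mu-\lambda$. By \eqref{eq:E2}, the restriction of $L[G,\lambda]$ to $\{g_D>0\}$ is contained in $L[g_D,\mu]$. This relation is ranked, since $\mu$ is good and $g_D\in W(\lambda+)\subseteq W(\mu)$. Hence $L[G,\lambda]$ is ranked.

\medskip\noindent\emph{(iii) Assume that $\lambda$ is good.} Let $y$ be a multiplier for $\lambda-$. Let $r\in\mathbb{N}$ be at least the order of vanishing at $\lambda$ of each nonzero $y_j$. By Remark~\ref{rem:signs}, all $\mu<\lambda$ close to $\lambda$ have the following properties: $I(\mu)=I(\lambda-)$; $y\ps{i}\ge0$ for all $i$; and $y_j\ps{i}>0$ for $j\in I(\mu)$ and $i\ge r$. We show that every such $\mu$ is good.

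Let $G=qP$ with the support of $q$ in $I(\mu)$, and let $\pi:=(\lambda-z)^r$. Then $\pi\ps{i}\ge0$ for all $i$, and $(\pi q)\ps{i}=0$ for $i<r$. After scaling $q$, we have $(y-\pi q)\ps{i}\ge0$ for all $i$. Lemma~\ref{lem:expansion}, applied to $y-\pi q$, gives forms $g_i\in W(\mu)\subseteq W(\lambda)$ such that on $L[G,\mu]$,
\begin{align}
g_i(x')&\ge\lambda g_i(x)-(\lambda-\mu)g_{i-1}(x),\label{eq:left1}\\
g_D(x')&\ge\mu g_D(x)+\pi(\mu)G(x).\label{eq:left2}
\end{align}
Let $R_i$ be the restriction of $L[G,\mu]$ to $\{g_0\le0,\dots,g_{i-1}\le0\}$. By \eqref{eq:left2}, the relation $R_{D+1}$ is contained in the ratio instance with $f=-g_D$, $g=\pi(\mu)G$, and rate $\mu$.

Let $0\le i\le D$. By \eqref{eq:left1}, we have $g_i(x')\ge\lambda g_i(x)$ on $R_i$. So $\{g_i>0\}$ is inductive for $R_i$. The restriction of $R_i$ to this set is contained in $L[g_i,\lambda]$, which is ranked because $\lambda$ is good. The restriction to the complement is $R_{i+1}$. Applying Lemma~\ref{lem:split} for $i=D,\dots,0$ shows that $R_0=L[G,\mu]$ is ranked.
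\end{proof}

It remains to find a first positive form $G$. It comes from a strict row.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Statement (c) implies (a) by Theorem~\ref{thm:tree}, and (a) trivially implies (b). Assume (b). By Lemma~\ref{lem:regular}, $I(0+)$ contains a strict row $j$. Let $y$ be a multiplier for $0+$, and expand it at $\lambda=0$. For small $\mu>0$ we have $y\ps{i}\ge0$ for all $i$, and $y_j(\mu)>0$. Lemma~\ref{lem:expansion} with $\pi=0$ gives forms $g_i\in W(0+)\subseteq W(\mu)$ such that on $L$,
\[
g_i(x')\ge\mu g_{i-1}(x)\qquad\text{and}\qquad g_D(x')>\mu g_D(x).
\]
Let $R_i$ be the restriction of $L$ to $\{g_0\ge0,\dots,g_{i-1}\ge0\}$.

Every transition of $R_{D+1}$ ends in $\{g_D>0\}$. Hence this set is inductive for $R_{D+1}$, and the restriction to its complement is empty. The restriction to the set itself is contained in $L[g_D,\mu]$, which is ranked by Lemma~\ref{lem:good}. So $R_{D+1}$ is ranked by Lemma~\ref{lem:split}.

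Similarly, for $0\le i\le D$ every transition of $R_i$ ends in $\{g_i\ge0\}$. Splitting along this set shows that $R_i$ is ranked if $R_{i+1}$ is. Therefore $R_0=L$ is ranked.
\end{proof}

\section{Synthesizing Ranking Functions}\label{sec:synthesis}

Let $L$ have rational coefficients. To find a $k$-level tree ranking function, we solve the constraint
\begin{equation}\label{eq:constraint}
\forall x,x'.\;L(x,x')\rightarrow\T_k(x,x')
\end{equation}
for the parameters and the coefficients of the function symbols. All atoms of $\T_k$ are affine-linear in $(x,x')$. Therefore the method of \cite[Sec.~6]{LH15} applies, also with unknown rates: Motzkin's transposition theorem turns \eqref{eq:constraint} into an equivalent existential constraint of nonlinear real arithmetic.

\begin{corollary}[Synthesis]
There is an algorithm that, given a conjunctive linear loop program with rational coefficients, returns a tree ranking function if the program terminates, and a regular infinite execution otherwise. All numbers in the output are real algebraic.
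\end{corollary}
\begin{proof}
For $k=1,2,\dots$ we perform two tests. The first asks whether \eqref{eq:constraint} is satisfiable. The second asks for rates $\lambda_1>\dots>\lambda_k>0$ and polynomial vectors $p_i$ of degree at most $k$ such that $\sum_ip_i(t)\lambda_i^t$ eventually satisfies all $m$ rows.

Each slack of such a sequence is a combination of the sequences $t^r\lambda_i^t$ whose coefficients are polynomials in the unknowns. Its eventual sign is that of the first nonzero coefficient in order of decreasing growth. So both tests are sentences in the theory of real closed fields. They are decidable, and algebraic solutions can be computed when solutions exist \cite{BCR98}. A solution of the second test becomes an execution after we rescale it and drop a sufficiently long prefix, whose length can be computed by bounding the non-dominant terms. By Theorem~\ref{thm:complete}, one of the tests succeeds for some $k$.
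\end{proof}

\section{Execution Time}\label{sec:time}

With strict inequalities, the initial state need not bound the execution time at all. The loop $x\le1\land x'>0\land x'\ge2x$ terminates, but it has arbitrarily long executions that start in $0$. For non-strict loops there is the following bound.

\begin{theorem}[Upper Bound]\label{thm:upper}
For every terminating non-strict conjunctive linear loop program with $n$ variables there is a constant $C$ such that every execution $x_0,x_1,\dots$ has length at most $\exp_{n-1}\big(C\max\{1,\|x_0\|\}\big)$.
\end{theorem}

We first show that the height $n-1$ is optimal, and then prove the theorem.

\subsection{Loops with Long Executions}

Let $L_n$ be the following program over the variables $a_0,\dots,a_{n-1}$:
\[
a_{n-1}\ge0\;\land\; a_0'\le a_0-1\;\land\;\bigwedge_{i=1}^{n-1}\big(a_{i-1}'\le2^ia_{i-1}\;\land\; a_i'\le2^ia_i+a_{i-1}\big).
\]
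The right loop in Figure~\ref{fig:intro} is $L_2$. Each variable can gain an exponential lead while its predecessor is nonnegative. Afterwards the two grow at the same rate, and their ratio changes only by a constant in each step.

\begin{theorem}[Lower Bound]\label{thm:lower}
The program $L_n$ terminates. For every integer $N\ge1$, it has an execution of length greater than $\exp_{n-1}(N)$ that starts in $(N,1,\dots,1)$ and visits only integer states.
\end{theorem}
\begin{proof}
In an infinite execution, $a_0$ is eventually negative. If $a_{i-1}$ is eventually negative, then $a_{i-1}(t)\le-\varepsilon2^{it}$ for some $\varepsilon>0$ and all large $t$. Then $2^{-it}a_i(t)$ eventually decreases by at least $\varepsilon2^{-i}$ in each step, so $a_i$ is eventually negative as well. For $a_{n-1}$ this contradicts the guard. Hence $L_n$ terminates.

Let $T_i:=\exp_i(N)$ and $\kappa_0:=1$. For $i\ge1$ let $\kappa_i:=1/T_i=2^{-T_{i-1}}$. Define
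\[
b_i(t):=\begin{cases}\kappa_i2^{it}(T_i-t)&\text{if }t\le T_i+1,\\-\kappa_i2^{(i+1)t-T_i-1}&\text{if }t\ge T_i+1.\end{cases}
\]
The two cases agree at $t=T_i+1$, and $b(0)=(N,1,\dots,1)$. We claim that for all $t\ge0$,
\begin{equation}\label{eq:b}
b_i(t+1)\le2^ib_i(t)-\kappa_i2^{it}\qquad\text{and}\qquad b_i(t+1)\le2^{i+1}b_i(t).
\end{equation}
For $t\le T_i$ this follows from $b_i(t+1)=2^ib_i(t)-\kappa_i2^{i(t+1)}$ and $b_i(t)\ge0$. For $t>T_i$ it follows from $b_i(t+1)=2^{i+1}b_i(t)$ and $b_i(t)\le-\kappa_i2^{it}$. Moreover, for $i\ge1$ and all $t$,
\[
b_{i-1}(t)\ge-\kappa_{i-1}2^{it-T_{i-1}-1}\ge-\kappa_i2^{it}.
\]
Together with \eqref{eq:b}, this shows that $(b(t),b(t+1))$ satisfies all update inequalities of $L_n$.

Let $F(a)$ be the entrywise largest successor of $a$ that the update inequalities allow. The map $F$ is monotone and preserves integrality, and $b(t+1)\le F(b(t))$. By induction, $F^t(b(0))\ge b(t)$. So the integer state $F^t(b(0))$ satisfies the guard for all $t\le T_{n-1}$.
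\end{proof}

\begin{corollary}\label{cor:semialgebraic}
For $n\ge2$ there is no semialgebraic function $r\colon\R^n\to\R$ such that $r(x)\ge0$ and $r(x')\le r(x)-1$ for all $(x,x')\in L_n$. In particular, $L_n$ has no polynomial ranking function and is not contained in an instance of $\T_0$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:lower} would give $r(N,1,\dots,1)\ge2^N$ for all integers $N\ge1$. But a semialgebraic function of one variable grows at most polynomially \cite[Sec.~2.6]{BCR98}. For the last claim, note that the function \eqref{eq:r} is semialgebraic.
\end{proof}

\subsection{The Height of a Rate}

We return to the setting of Section~\ref{sec:rates}. A \emph{normalized run} of length $T$ is a sequence $x_0,\dots,x_T$ in $\R^{n+1}$ with $\|x_0\|\le1$ and $s(t)\ge0$ for $t<T$. From now on $K$ denotes a positive integer. Constants never depend on $K$ or on the run.

\begin{definition}[Height]
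A rate $\lambda>0$ \emph{has height $\ell$} iff there is a constant $C\ge1$ such that for all $K$, every normalized run of length $T\ge\exp_\ell(CK)$ satisfies
\begin{equation}\label{eq:height}
\sum_{t<K}\lambda^{-t}s_j(t)\le C\qquad\text{for all }j\in I(\lambda).
\end{equation}
\end{definition}

We do not require $\ell$ to be minimal. Two observations will be used repeatedly. First, let $\lambda$ have height $\ell$ and let $G=qP\in W(\lambda)$. We apply \eqref{eq:height} with $(e+2)K$ in place of $K$, where $e$ bounds the degree of $q$. By \eqref{eq:window}, there is a constant $C'\ge1$ with
\begin{equation}\label{eq:formbound}
\sum_{t\le K}\lambda^{-t}|G(x_t)|\le C'\qquad\text{whenever }T\ge\exp_\ell(C'K).
\end{equation}
Second, let $y$ be a multiplier with $y(\lambda)\ge0$ and $y_j(\lambda)>0$ for $j\in I(\lambda)$, and let $g:=y(\lambda)B$. Summing the case $i=0$ of \eqref{eq:E0} along a run gives
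\begin{equation}\label{eq:telescope}
\sum_{t<K}\lambda^{-t-1}y(\lambda)s(t)=\lambda^{-K}g(x_K)-g(x_0).
\end{equation}
So to prove that $\lambda$ has height $\ell$, it suffices to find a constant $C$ such that $\lambda^{-K}g(x_K)\le C$ whenever $T\ge\exp_\ell(CK)$.

\begin{lemma}[Propagation]\label{lem:propagation}
For all $\theta,M>0$ and $D\ge1$ there is an $M'$ with the following property. Let $K':=(D+1)K$ and $u_{-1}:=0$. Let $u_0,\dots,u_D$ be real sequences with $u_i(0)\ge-M$ and
\[
u_i(t+1)\ge u_i(t)+\theta u_{i-1}(t)\qquad\text{for }t<K'.
\]
If $u_0(K)\ge M'$, then $u_D(K')\ge1$.
\end{lemma}
\begin{proof}
We read $\binom{a}{i}$ as $0$ for $a<0$. For $t\le K'$ we have
\[
u_i(t)\ge M'\theta^i\binom{t-K}{i}-M\sum_{r=0}^{i}\theta^r\binom{t}{r}.
\]
For $i=0$ this holds because $u_0$ is non-decreasing. The step from $i-1$ to $i$ follows from $u_i(t)\ge-M+\theta\sum_{t'<t}u_{i-1}(t')$. Now $\binom{DK}{D}\ge K^D$, and $\binom{K'}{r}\le(D+1)^DK^D$ for $r\le D$. Hence
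\[
u_D(K')\ge K^D\Big(M'\theta^D-M(D+1)^D\sum_{r=0}^{D}\theta^r\Big).
\]
Choose $M'$ such that the expression in parentheses is at least $1$.
\end{proof}

The next two lemmas pass from one rate to a smaller one. The first preserves the height but needs a suitable multiplier. The second always applies and costs one exponential.

\begin{lemma}[Preserving the Height]\label{lem:free}
Let $0<\lambda<\nu<\mu$. Let $y$ be a multiplier with support in $I(\nu)$ such that $y\ps{i}\ge0$ for all $i$, and $y_j(\lambda)>0$ for all $j\in I(\lambda)$. If $\nu$ has height $\ell$, then so does $\lambda$.
\end{lemma}
\begin{proof}
Let $g_0,\dots,g_D\in W(\nu)$ be given by Lemma~\ref{lem:expansion} with $\pi=0$. For a normalized run, put $u_i(t):=\lambda^{-t}g_i(x_t)$. The values $|u_i(0)|$ are bounded by a constant $M$. By \eqref{eq:E1}, Lemma~\ref{lem:propagation} applies with $\theta=(\mu-\lambda)/\lambda$. Let $M'$ and $K'$ be as in that lemma.

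Let $C'$ be the constant of \eqref{eq:formbound} for the form $g_D$ and the rate $\nu$. Choose an integer $c\ge1$ with $(\lambda/\mu)(\mu/\nu)^c>C'$. Let $T\ge\exp_\ell(C'cK')$, and suppose that $u_0(K)\ge M'$. Then $g_D(x_{K'})\ge\lambda^{K'}$. By \eqref{eq:E2} we have $g_D(x_{t+1})\ge\mu g_D(x_t)$, and therefore
\[
\nu^{-cK'}g_D(x_{cK'})\ge\Big(\frac{\lambda}{\mu}\Big(\frac{\mu}{\nu}\Big)^{c}\Big)^{K'}>C'.
\]
This contradicts \eqref{eq:formbound}. Hence $u_0(K)<M'$. Since $g_0=y(\lambda)B$, the claim follows from \eqref{eq:telescope}.
\end{proof}

\begin{lemma}[Increasing the Height]\label{lem:costly}
If $\lambda$ has height $\ell$, then all $\mu<\lambda$ sufficiently close to $\lambda$ have height $\ell+1$.
\end{lemma}
\begin{proof}
Let $y$ be a multiplier for $\lambda-$. Let $\mu<\lambda$ be so close to $\lambda$ that $I(\mu)=I(\lambda-)$, all $y\ps{i}$ are nonnegative, and $y_j(\mu)>0$ for $j\in I(\mu)$. Let $g_0,\dots,g_D\in W(\lambda)$ be given by Lemma~\ref{lem:expansion} with $\pi=0$. For a normalized run, put $u_i(t):=\lambda^{-t}g_i(x_t)$. With $\theta:=1-\mu/\lambda\in(0,1)$, equation \eqref{eq:E1} gives
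\begin{equation}\label{eq:drain}
u_i(t+1)\ge u_i(t)-\theta u_{i-1}(t),\qquad u_{-1}=0.
\end{equation}
Let $C'$ be a constant for which \eqref{eq:formbound} holds for all $g_i$. Choose an integer $c$ with $2^c>\max\{\lambda/\mu,2C'\}$. Put $E_D:=2^{cK}$, and $E_{i-1}:=E_i^4$ for $i=D,\dots,0$. There is a constant $C''$ with $C'E_{-1}\le2^{C''K}$. Let $T\ge\exp_{\ell+1}(C''K)$. Then $T\ge\exp_\ell(C'E_{-1})$, so
\begin{equation}\label{eq:mass}
\sum_{t\le E_{-1}}|u_i(t)|\le C'\qquad\text{for all }i.
\end{equation}
We have $g_D=y(\mu)B$. By \eqref{eq:telescope} for the rate $\mu$, it suffices to show $g_D(x_K)<\mu^K$.

Suppose that $g_D(x_K)\ge\mu^K$. We show for $i=D,\dots,-1$ that there is a time $t_i\le E_i$ with $u_i(t_i)\ge1/E_i$. For $i=-1$ this is a contradiction.

For $i=D$ we take $t_D=K$, since $u_D(K)\ge(\mu/\lambda)^K\ge1/E_D$. Now let $t_i$ be given with $i\ge0$, and write $E:=E_i$, so that $E>2C'\ge2$. The $E^2$ times $t$ with $t_i<t\le t_i+E^2$ are all at most $E^4\le E_{-1}$. If $u_i(t)\ge1/(2E)$ held at all of them, these values would sum to at least $E/2>C'$, contrary to \eqref{eq:mass}. So $u_i(t)<1/(2E)$ for one such $t$, and \eqref{eq:drain} gives
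\[
\theta\sum_{t_i\le t'<t}u_{i-1}(t')\ge u_i(t_i)-u_i(t)>\frac{1}{2E}.
\]
This sum has at most $E^2$ terms. One of them therefore exceeds $1/(2E^3)\ge1/E_{i-1}$, and we take its index as $t_{i-1}$.
\end{proof}

\subsection{Breakpoints}

We call $\lambda>0$ a \emph{breakpoint} iff $I(\lambda-)\ne I(\lambda+)$. There are finitely many breakpoints. Let $\beta(\lambda)$ be the number of breakpoints greater than $\lambda$.

\begin{lemma}[Height and Breakpoints]\label{lem:heights}
Every $\lambda>0$ has height $\beta(\lambda)$.
\end{lemma}
\begin{proof}
We check the three conditions of Lemma~\ref{lem:induction}.

(i) Let $y$ be a multiplier for $\infty-$. For large $\lambda$ we have $\beta(\lambda)=0$, all $y\tc{i}$ are nonnegative, and $y_j(\lambda)>0$ for $j\in I(\lambda)$. Apply Lemma~\ref{lem:expansion} with $\pi=0$. By \eqref{eq:E0}, the sequences $u_i(t):=\lambda^{-t}\varphi\tc{i}(x_t)$ satisfy the assumptions of Lemma~\ref{lem:propagation} with $\theta=1/\lambda$. Since $u_D=0$, we get $u_0(K)<M'$ whenever $T\ge(D+1)K$. By \eqref{eq:telescope}, $\lambda$ has height $0$.

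(ii) Assume the claim for all rates above $\lambda$. Let $y$ be a multiplier for $\lambda+$. Choose $\mu>\lambda$ so close to $\lambda$ that all $y\ps{i}$ are nonnegative and $(\lambda,\mu]$ contains no breakpoint. Every $\nu\in(\lambda,\mu)$ has height $\beta(\nu)=\beta(\lambda)$. By Lemma~\ref{lem:free}, so does $\lambda$.

(iii) Assume the claim for a rate $\nu$. If $\nu$ is a breakpoint, then $\beta$ has the value $\beta(\nu)+1$ slightly below $\nu$, and Lemma~\ref{lem:costly} gives the claim for these rates.

Otherwise $I$ and $\beta$ are constant near $\nu$. A multiplier $y$ for $\nu+$ then has support $I(\nu)$, and $y_j(\nu)>0$ on this support. Each of the finitely many distinct expressions $y_j\ps{i}$ with $i\ge0$ is a polynomial in $(\lambda,\mu)$ and equals $y_j(\nu)$ for $\lambda=\mu=\nu$. By continuity, the assumptions of Lemma~\ref{lem:free} hold whenever $\lambda<\nu<\mu$ are close enough to $\nu$. So all $\lambda$ slightly below $\nu$ have height $\beta(\nu)=\beta(\lambda)$.
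\end{proof}

\begin{lemma}[Number of Breakpoints]\label{lem:count}
If $L$ is nonempty and row $1$ belongs to $I(1)$, then $\beta(1)\le n-1$.
\end{lemma}
\begin{proof}
The spaces $W(\lambda)$ increase with $\lambda$ and have dimension at most $n+1$. It therefore suffices to show that they increase strictly at every breakpoint, and that $\dim W(1+)\ge2$.

Let $\lambda$ be a breakpoint and let $y$ be a multiplier for $\lambda+$. Choose $\nu<\lambda$ with $I(\nu)=I(\lambda-)$. Choose $\mu>\lambda$ such that $y_j(\mu)>0$ for all $j\in I(\lambda+)$. By Lemma~\ref{lem:expansion}, the form $g:=y(\mu)B$ lies in $W(\lambda+)$ and satisfies
\[
g(x_{t+1})-\mu g(x_t)=\sum_{j\in I(\lambda+)}y_j(\mu)s_j(t).
\]
Suppose that $g\in W(\lambda-)=W(\nu)$. By \eqref{eq:window}, the left-hand side is $o(\nu^t)$ for every admissible sequence. The summands on the right are eventually nonnegative, so each of them is $o(\nu^t)$. Thus $I(\lambda+)\subseteq I(\nu)=I(\lambda-)$, a contradiction.

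Since $P_1=\tau$, we have $\tau\in W(1+)$. Let $y$ be a multiplier for $1+$. The form $g:=y(1)B$ also lies in $W(1+)$. Any transition of $L$ satisfies $\tau(x')=\tau(x)$ and
\[
g(x')-g(x)=y(1)s(x,x')\ge y_1(1)>0.
\]
Hence $g$ is not a multiple of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that the program $L$ is nonempty. Its only strict row is row $1$. Since $L$ terminates, Lemma~\ref{lem:regular} shows that this row belongs to $I(0+)\subseteq I(1)$. By Lemmas~\ref{lem:heights} and~\ref{lem:count}, the rate $1$ has height $n-1$. Let $C$ be the constant in \eqref{eq:height}.

Consider an execution of length $T$. Let $N\ge1$ be the norm of its first state, including the appended coordinate. Dividing all states by $N$ gives a normalized run with $s_1(t)=1/N$. For $K:=\lfloor CN\rfloor+1$ we have $K/N>C$, so $T\ge\exp_{n-1}(CK)$ would contradict \eqref{eq:height}. Hence
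\[
T<\exp_{n-1}(CK)\le\exp_{n-1}\big(C(C+1)N\big).\qedhere
\]
\end{proof}

\section{Related Work}\label{sec:related}

The synthesis of linear ranking functions was studied by Col\'on and Sipma \cite{CS01} and by Podelski and Rybalchenko \cite{PR04}. Later classes include polyranking functions \cite{BMS05}, lexicographic ranking functions \cite{ADFG10,BG14}, and eventual linear ranking functions \cite{BM13}; see \cite{BGOW25} for a survey. The notion of a ranking template, the composition of templates, and their solution by Motzkin's theorem are due to Leike and Heizmann \cite{LH15}. Completeness in these works is relative to a class: a ranking function is found if the class contains one.

Ben-Amram and Genaim \cite{BG17} proved that nested, multiphase, and lexicographic ranking functions (in the most permissive sense) have the same power on non-strict conjunctive loops, and that they imply a linear bound on the execution time. Theorem~\ref{thm:lower} shows how far terminating loops can be from this class. Integer loops can simulate Petri nets \cite{BGM12}, but that simulation depends on integrality. The loops $L_n$ terminate on all real inputs.

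The ingredients of the tree template have precedents. The condition $g(x')\ge\lambda g(x)$ is the form of consecution used in constraint-based invariant generation \cite{CSS03}. Urban and Min\'e \cite{UM14} represent piecewise ranking functions by decision trees. Borralleras et al.\ \cite{BBL17} use conditional invariants to split a termination proof into cases. A completeness theorem of the kind proved here is known for compact guards: by Neumann, Ouaknine, and Worrell \cite{NOW20}, a loop with a compact semialgebraic guard and a continuous semialgebraic update terminates iff it has a polynomial ranking function. Corollary~\ref{cor:semialgebraic} rules out the same conclusion for conjunctive linear loops.

For loops with deterministic affine updates, termination is decidable over the reals \cite{Tiw04}, the rationals \cite{Bra06}, and the integers \cite{HOW19}. For nondeterministic loops, Leike and Heizmann \cite{LH18} introduced geometric nontermination arguments, and Guilmant et al.\ \cite{GLOW24} settled the case of two real variables.

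The closest work is that of Karimov, Ouaknine, and Worrell \cite{KOW26}. They prove, by induction on the dimension, that every nonterminating non-strict loop has a regular execution, and they derive decidability. Several of our steps have counterparts in their proof. They add a fast-growing run to satisfy some of the inequalities, as in Lemma~\ref{lem:domination}. They obtain from Farkas' lemma a chain of linear functions that forces faster growth, as in step (ii) of Lemma~\ref{lem:good}. They also prove that certain slacks are summable along infinite runs, and \eqref{eq:height} is an analogue of this for finite runs. Our contributions are the complete class of ranking functions and the bounds on execution time. Finally, our passage from local positivity of polynomial vectors to a global certificate is similar in spirit to the theorem of Einsiedler, Mouat, and Tuncel \cite{EMT03} on positive elements of modules.

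\section{Conclusion}\label{sec:conclusion}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccc}
&linear&$k$-phase, $k$-nested&$k$-level tree\\
\hline
Components&affine-linear&affine-linear&ratios\\
Codomain&$\omega$&$\omega\cdot k$&$\omega\cdot2^k$\\
Covers all terminating loops&no&no&yes\\
Execution time&$O(N)$&$O(N)$&$\exp_{n-1}(O(N))$
\end{tabular}
\caption{Families of ranking templates on conjunctive loops with $n$ real variables. The last row refers to non-strict loops and inputs of norm at most $N$.}
\label{tab:summary}
\end{table}

We showed that ratios of affine-linear functions, combined by case distinctions along inductive inequalities, prove the termination of every terminating conjunctive linear loop program over the reals. These ranking functions fit the existing method of template-based synthesis. The same construction shows that the execution time of non-strict loops is bounded by a tower of $n-1$ exponentials, and this height is attained. Table~\ref{tab:summary} compares the tree template with earlier ones.

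Our results apply to the rational and integer executions of any conjunctive loop that terminates over the reals. They do not cover loops that terminate only over the rationals or only over the integers. Two further questions remain: how many levels the tree needs in terms of the size of the loop, and whether the least height of the time bound can be computed for a given loop.

\end{document}
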